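# Horizon Fluctuations Through a Double Root: From Colored Noise to the Unruh-State Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear response predicts that horizon fluctuations diverge as the inverse slope of the lapse when an inner and an outer root merge. We determine what replaces this divergence. For frozen colored noise of amplitude $\sigma$, we give the joint density of horizon radius and temperature in closed form, with an error of almost third order in $\sigma$ that is uniform through the merger. The horizon width saturates at order $\sigma^{1/2}$, the horizon–temperature correlation tends to one, and a $T^4$ luminosity has limiting skewness $2\sqrt2$ at the merger. For time-dependent noise with Hurst index $H$, we obtain the limit law of the event horizon, whose width is of order $\sigma^{1/(1+H)}$. We then drive the geometry with the ingoing Unruh-state flux of a conformal field, including its retarded response. Power-law amplification disappears: the squared width grows only logarithmically, with a computed coefficient, and the same quantity shifts the merger point. All statements are proved for the stated Gaussian spherical models.

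---

The radius and temperature of a black hole are read from a zero of the lapse and from the slope at that zero. In stochastic gravity the lapse is random, because the stress tensor fluctuates about its mean [1,2]. A perturbation $\delta f$ moves a simple zero by $-\delta f/f'$. This rule fails when two horizons merge. The slope then vanishes, the displacement is nonlinear, and a given realization may have no horizon.

Yasir [3] recently treated $1/f'$ as a geometric susceptibility and sampled a frozen colored-noise ensemble near such a merger. That study found enhanced horizon fluctuations, horizon–temperature covariance, and a skewed luminosity. A sequel [4] took its noise profile from a band-limited Unruh kernel, but used a Schwarzschild reference, an imposed amplitude, and no time evolution. Horizon rays have been studied perturbatively about a simple root for prescribed mass fluctuations [5], ingoing vacuum fluctuations [6], and gravitons [7]. Exact two-dimensional stress variances appear in Ref. [8]. At a double root, deterministic square-root scaling is known [9]. In dynamical systems, so are the white-noise scaling of a fold [10] and its linearized variance under fractional noise [11]. None of these works gives the nonlinear statistics of a horizon at the merger.

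In this Letter we obtain those statistics in three settings. We first treat the ensemble of Ref. [3] without linearization or sampling. We then restore time dependence and follow the event horizon. Finally we replace the prescribed source by an Unruh-state noise kernel and its retarded partner. Complete proofs are in the Supplemental Material.

*Geometry near the double root.—* With $G=c=k_B=1$, consider

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=f_c(r)-\delta\,w(r)+\sigma X. \tag{1}
$$

Fix an interval $I=[r_1,r_2]$ with $r_c$ in its interior. The functions $f_c$ and $w$ are smooth and bounded for $r\ge r_1$, with $w(r_c)=1$ and $f_c(\infty)=1$. On this range $f_c>0$ except at $r_c$, where

$$
f_c=b(r-r_c)^2+O\big((r-r_c)^3\big),\qquad b>0 .
$$

The gap $\delta$ measures the distance from the merger. For small $\delta>0$, the mean lapse $f_0=f_c-\delta w$ has squared slope $4b\delta$ at its roots, to leading order.

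The family $f_0=1-2/r+\epsilon/(32\pi^3r^3)$ of Ref. [3] has

$$
r_c=\tfrac43,\quad b=\tfrac{27}{32},\quad w=(r_c/r)^3,\quad \delta=\tfrac12(1-\epsilon/\epsilon_c),\quad \epsilon_c=\tfrac{1024\pi^3}{27}.
$$

The Reissner–Nordström family has $f_c=(1-r_c/r)^2$ and $w=r_c/r$.

*Stochastic geometries.—* In **model A**, $X(r)$ is a centered Gaussian process with $C^1$ paths. Let $\Sigma(r)$ be the covariance matrix of $(X,X')$. We assume that on $I$

$$
C^{-1}\le\Sigma(r)\le C,\qquad \big\langle|X'(r)-X'(r')|^2\big\rangle\le C|r-r'|,\qquad (rf_0)''\ge k_0,\qquad f_0(r_2)\ge k_0 . \tag{2}
$$

The constants $C,k_0>0$ are uniform over a compact range of $\delta$. The source of Ref. [3] satisfies Eq. (2) for $\epsilon$ in any compact subset of $(0,\infty)$.

Let $\mathcal A$ be the event that $f$ has a zero in $I$ and $f(r_2)>0$. On $\mathcal A$, the trapping horizon $r_h$ is the largest zero, and $T=f'(r_h)/4\pi$. This definition replaces the nearest-root rule and the numerical cuts of Ref. [3].

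The other two models depend on time. Every metric (1) solves the Einstein equations with the conserved source read from $m=r(1-f)/2$, including the flux $\partial_vm$. We introduce a small length $\ell$, the time scale $\tau=2/(b\ell)$, and the scaled time $t=v/\tau\in[t_0,t_f]$. The history of the gap is described by an arbitrary continuous function $\Delta(t)$ with $\Delta(t_f)>0$.

After $t_f$ the geometry is static and noise free, with gap $b\ell^2\Delta(t_f)$. The event horizon $r_e(v)$ is then the solution of

$$
dr/dv=f/2 \tag{3}
$$

that ends on the final outer root. Its surface gravity is $\kappa=\tfrac12\partial_rf|_{r_e}$.

In **model B**, the gap is $\delta=b\ell^2\Delta(t)$. The field $X(v,r)$ is centered, Gaussian, stationary in $v$, and bounded at large $r$. Both $X$ and $\partial_rX$ are continuous. The memory of the noise enters through

$$
Q(v)=\operatorname{Var}\int_0^vX(v',r_c)\,dv'\sim S\,v^{2H}\qquad(v\to\infty), \tag{4}
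$$

with $S>0$ and $0<H\le1$. Frozen noise has $H=1$. A time covariance that is integrable, with positive integral, has $H=\tfrac12$.

In **model C**, the noise is the ingoing flux of a two-dimensional conformal field of central charge $N$. The lapse is $f=f_c-D(v)\,r_c/r$, and the total gap obeys the Einstein–Langevin equation

$$
\frac{dD}{dv}+\gamma D=\frac{2}{r_c}(J+\xi),\qquad \gamma=\frac{N\hbar b}{24\pi r_c},\qquad S_\xi(\omega)=\frac{N\hbar^2}{48\pi}|\omega|^3e^{-|\omega|\tau_0}. \tag{5}
$$

Here $J$ is a classical influx that sets the mean gap $\delta(v)$. The damping $\gamma$ is the retarded response of the field in the throat. The Gaussian source $\xi$ has the Unruh-state spectrum $S_\xi$, smoothed at a time resolution $\tau_0$. The amplitude is no longer free:

$$
\sigma^2=\frac{N\hbar^2}{48\pi^2r_c^2}. \tag{6}
$$

*Results.—* The first result replaces the sampled density of Ref. [3] by a formula.

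**Result 1 (joint density).** *In model A, let $\mathbf u=(-f_0(r),\,4\pi T-f_0'(r))$ and*

$$
\mathcal P(r,T)=\frac{8\pi T}{\sigma^2\sqrt{\det\Sigma(r)}}\exp\!\left[-\frac{\mathbf u^{\mathsf T}\Sigma(r)^{-1}\mathbf u}{2\sigma^2}\right]. \tag{7}
$$

*For every $\nu>0$, all small $\sigma$, and every Borel set $B\subset I\times(0,\infty)$,*

$$
0\le\int_B\mathcal P\,dr\,dT-\Pr[\mathcal A,\ (r_h,T)\in B]\le C_\nu\,\sigma^{3-\nu}, \tag{8}
$$

*uniformly in $\delta$. For $\delta\ge0$, with $r_+$ the mean outer root,*

$$
\big\langle(r_h-r_+)^2\,\big|\,\mathcal A\big\rangle\le C\sigma , \tag{9}
$$

*again uniformly in $\delta$.*

Equation (7) is the Rice intensity of upward zeros [12]. The content of Eq. (8) is that it remains the law of the *outermost* zero at and beyond the merger, even for the rough source of Ref. [3]. Equation (9) excludes any divergence.

To resolve the saturation, let $\sigma_f=\sigma\sqrt{\Sigma_{11}(r_c)}$ be the width of the lapse at $r_c$, and set $z=\delta/\sigma_f$. Let $U_z$ be a normal variable of mean $z$ and unit variance, conditioned to be positive. We write $\Phi$ for the standard normal distribution function.

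**Result 2 (universal crossover).** *In model A, let $\sigma\to0$ at fixed $z\in\mathbb R$. Then $\Pr[\mathcal A]\to\Phi(z)$. Conditionally on $\mathcal A$,*

$$
\left(\frac{r_h-r_c}{\sqrt{\sigma_f/b}},\ \frac{2\pi T}{\sqrt{b\sigma_f}}\right)\longrightarrow\big(\sqrt{U_z},\sqrt{U_z}\big) \tag{10}
$$

*in distribution and with all moments.*

The moments of the limit are parabolic cylinder functions,

$$
M_q(z)=\langle U_z^q\rangle=\frac{\Gamma(q+1)\,e^{-z^2/4}D_{-q-1}(-z)}{\sqrt{2\pi}\,\Phi(z)} .
$$

One function, $\mathcal V=M_1-M_{1/2}^2$, therefore fixes both widths and the covariance:

$$
\sigma_{r_h}^2\sim\frac{\sigma_f}{b}\mathcal V,\qquad \sigma_T^2\sim\frac{b\sigma_f}{4\pi^2}\mathcal V,\qquad C_{rT}\sim\frac{\sigma_f}{2\pi}\mathcal V,\qquad \rho_{rT}\to1 . \tag{11}
$$

For large $z$ one has $\mathcal V\sim1/(4z)$, which recovers the inverse-slope law $\sigma_{r_h}=\sigma_f/f_0'$. At the merger,

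$$
\mathcal V(0)=\sqrt{2/\pi}-\sqrt2\,\Gamma(\tfrac34)^2/\pi\approx0.122 .
$$

The covariance is then linear in the noise amplitude, where linear response makes it quadratic.

Radiation follows in the same way. Suppose a luminosity $L$ is such that $L/T^k$ has bounded moments and tends in probability to a positive constant. Its skewness then tends to that of $U_z^{k/2}$. This limit is positive for every $z$ if and only if $k\ge2$. For $L\propto r_h^2T^4$ it equals $2\sqrt2$ at the merger. For large $z$ it is $3(k-2)\sigma_T/T$ to leading order, whereas a Gaussian temperature would give $3(k-1)\sigma_T/T$.

A frozen ensemble cannot describe the event horizon when the noise has a finite correlation time, because the response time $\tau$ diverges at the merger. The next result allows for general memory.

**Result 3 (dynamical scaling).** *In model B, fix $\ell$ by $\sigma^2S\tau^{2H}=4\ell^2$, so that $\ell\propto\sigma^{1/(1+H)}$. For each $t$, as $\sigma\to0$, the variable $(r_e(\tau t)-r_c)/\ell$ converges in distribution in $[-\infty,\infty)$ to the backward solution of*

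$$
dy=\big(y^2-\Delta(t)\big)\,dt+dB_H,\qquad y(t_f)=\sqrt{\Delta(t_f)} . \tag{12}
$$

*Here $B_H$ is standard fractional Brownian motion. The value $-\infty$ is assigned once the ray, traced backward, has left $I$ through $r_1$, or once $y$ has blown up. Wherever $r_e-r_c=O(\ell)$, one has $\kappa=b(r_e-r_c)+o(\ell)$ in probability.*

The value $-\infty$ describes realizations in which the event horizon has not yet reached the throat. For $H=1$, the scale $\ell=\sqrt{\sigma_f/b}$ is that of Result 2. For $H=\tfrac12$ it is the parametrically smaller $\ell=(\sigma^2S/2b)^{1/3}$. In that case a linear ramp $\Delta=at$, $a>0$, turns Eq. (12) into the diffusion of Refs. [13,14], whose law is known (Sec. IV).

Unruh noise lies outside Eq. (4), because its integrated mass fluctuation has only logarithmic variance. Write $D=\delta+\eta$, where $\eta$ is the stationary solution of Eq. (5) with $J=0$. Split $\eta=\eta_>+\eta_<$ at the frequency $1/\tau$. Let $j(v)$ be the centered stationary Gaussian process with $dj/dv=-\eta_>/2$. Its variance is

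$$
s^2=\sigma^2\int_{1/\tau}^\infty\frac{\omega\,e^{-\omega\tau_0}}{\omega^2+\gamma^2}\,d\omega=\frac{N\hbar^2}{48\pi^2r_c^2}\left[\ln\frac{\tau}{\tau_0}+O(1)\right] \tag{13}
$$

in the limit taken below. We parametrize the mean gap as

$$
\delta=b\ell^2\Delta(t)+b\,s^2 . \tag{14}
$$

The noise and the term $bs^2$ are switched off together on $[t_f-1,t_f]$, as specified in Eq. (S8). The notation $O_P$ means bounded in probability.

**Result 4 (Unruh noise).** *In model C, keep $f_c$, $N$ and $\tau_0$ fixed. Let $\hbar\to0$ and $\ell\to0$ with $\sigma/\ell\to0$, however slowly. Assume that Eq. (12) without noise has a finite solution on $[t_0,t_f]$. Let $r_0(v)$ be the noise-free event horizon for the reduced gap $b\ell^2\Delta$. Then, uniformly for $t_0\le t\le t_f-1$,*

$$
r_e(v)=r_0(v)+j(v)+O_P(\sigma). \tag{15}
$$

*In particular, $(r_e-r_0)/s$ converges to a standard normal variable. The average of $\kappa$ over any fixed subinterval of this range differs from that of $r_0$ by $O_P(\sigma)$.*

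Since $\tau$ is of order $1/\kappa$, the squared width grows as $\ln(1/\kappa\tau_0)$, where the inverse-slope law gives $1/\kappa^2$. The coefficient of the logarithm depends on the geometry only through $r_c$.

The same variance moves the merger. The horizon follows the gap $\delta-bs^2$, so the critical mass is raised by $r_cbs^2/2$. For a constant gap, the time-averaged surface gravity obeys

$$
\bar\kappa^2=b\,(\delta-bs^2)\,[1+o_P(1)] . \tag{16}
$$

This is a nonlinear effect. In the window $\sigma\ll\ell\lesssim s$ it is at least as large as the reduced gap, and linear response about the mean geometry fails.

The one restriction, $\ell\gg\sigma$, reads $\kappa\gg\sqrt N\,\hbar/r_c^3$ for Reissner–Nordström. At fixed $N$, this is the scale at which semiclassical near-extremal thermodynamics is known to break down [15].

| Noise | Horizon | Width near the merger |
|---|---|---|
| Any, inverse-slope law [3] | trapping | $\sigma_f/f_0'$, divergent |
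| Frozen | trapping | $\sqrt{\mathcal V(z)\,\sigma_f/b}$ |
| Hurst index $H$ | event | $\propto\sigma^{1/(1+H)}$ |
| Ingoing Unruh flux | event | $\sigma\sqrt{\ln(\tau/\tau_0)}$ |

*Conclusion and outlook.—* The inverse-slope susceptibility describes only the approach to a double root. At the root, the fluctuations are finite and their size is set by the memory of the noise. Frozen noise gives a square root, finite memory gives a two-thirds power, and the ingoing Unruh flux gives only a logarithmic enhancement, together with a shift of the merger.

The results are asymptotic in the noise amplitude, and we have not evaluated the constants in the error bounds. Model C retains one spherical conformal channel with Gaussian statistics. It omits outgoing-sector noise, backscattering, and the higher partial waves kept in Ref. [4]. Including these, and entering the quantum regime $\ell\sim\sigma$, are the natural next steps.

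---

# Supplemental Material

## I. Scope and standard tools

Sections II and III prove Results 1 and 2, and Sec. IV proves Result 3. Section V derives the kernels that define model C, and Sec. VI proves Result 4. The letter $C$ denotes constants independent of $\sigma$ and $\ell$. Primes in Secs. IV and VI denote $d/dt$, or the derivative of a function of one variable.

We use four standard facts.

1. **Gaussian norms.** A finite supremum or Hölder norm of a Gaussian process has Gaussian tails (Borell's inequality). The maximum of $n$ variables with such tails is $O_P(\sqrt{\ln n})$ times their scale.
2. **Kolmogorov's criterion.** Suppose the increments of a process are polynomials of degree at most two in Gaussian variables, with $L^2$ norm at most $a|t-t'|^{\theta_0}$. Then its Hölder seminorm $[\,\cdot\,]_\theta$ on a bounded interval has all $L^p$ norms $O(a)$, for each $\theta<\theta_0$.
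3. **Rice's formula** [12]. Let $g$ be a $C^1$ Gaussian process for which $(g(r),g'(r))$ has a nondegenerate density $n_r$. Its zeros are almost surely simple. The mean number of zeros with $(r,g'(r))\in B$ is $\int_B|p|\,n_r(0,p)\,dr\,dp$.
4. **Young's inequality** [16]. On a bounded interval, $|\int\psi\,d\Pi|\le C(\sup|\psi|+[\psi]_{3/4})\,[\Pi]_{3/4}$.

## II. Joint horizon–temperature density

### A. The source of Ref. [3]

That source is

$$
rX(r)=\int_r^\infty a(x)\,\xi(x)\,dx,\qquad a=8\pi x^2\chi_\epsilon(x),\qquad \langle\xi(x)\xi(x')\rangle=e^{-|x-x'|/\ell_c},
$$

with $\sigma=\Lambda(\lambda_s)A_{\rm src}$. The envelope $\chi_\epsilon$ is positive, Lipschitz, and exponentially decaying. For $\epsilon>\epsilon_c$ we center it at $r_c$.

Since $(rX)'=-a\xi$, the increment bound in Eq. (2) follows from $\langle|\xi(x)-\xi(x')|^2\rangle\le2|x-x'|/\ell_c$. The Markov process $\xi$ has innovations beyond $r$ that are independent of $\xi(r)$, so $\det\Sigma>0$. Compactness makes this bound uniform on $I=[1,3]$. Finally, $(rf_0)''=3\epsilon/(16\pi^3r^4)>0$ and $f_0(3)\ge\tfrac13$.

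### B. Error of the Rice density

Put $g=rf=g_0+\sigma Y$, with $g_0=rf_0$ and $Y=rX$. For $0<\theta<\tfrac12$, let

$$
K=\sup|Y|+\sup|Y'|+[Y']_\theta .
$$

By facts 1 and 2, $K$ has Gaussian tails, uniformly in $\delta$.

Apply fact 3 to $f$ with $p=4\pi T$. It shows that $\mathcal P$ is the intensity of zeros with positive slope. On $\mathcal A$, the horizon is one of these zeros. The difference in Eq. (8) is therefore nonnegative. It is at most $\langle\mathcal N\rangle$, where $\mathcal N$ counts the upward zeros that are not the horizon.

Each zero $r$ counted by $\mathcal N$ is followed by a point $r+h\in I$ with $g(r+h)\le0$. This point is $r_h$ if $\mathcal A$ holds and $r_2$ otherwise. Convexity of $g_0$ gives

$$
0\ge g(r+h)\ge g'(r)\,h+\tfrac12k_0h^2-\sigma Kh^{1+\theta}.
$$

Hence

$$
g'(r)\le\sup_{h>0}\big(\sigma Kh^\theta-\tfrac12k_0h\big)\le C(\sigma K)^{1/(1-\theta)} . \tag{S1}
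$$

Set $p_*=\sigma^{2-\nu/2}$, with $\nu<1$ without loss of generality. Choose $\theta$ close to $\tfrac12$ and $\alpha>0$ small, so that $(1-\alpha)/(1-\theta)>2-\nu/2$. When $K\le\sigma^{-\alpha}$ and $\sigma$ is small, Eq. (S1) forces $g'(r)\le p_*$. Thus

$$
\mathcal N\le\mathcal N_\le+\mathcal N_>\,\mathbf 1_{\{K>\sigma^{-\alpha}\}},
$$

where $\mathcal N_\le$ and $\mathcal N_>$ count all upward zeros with $g'\le p_*$ and $g'>p_*$, respectively.

Equation (2) gives $n_r(0,p)\le C\sigma^{-2}\exp[-(p-g_0'(r))^2/C\sigma^2]$. Since $g_0''\ge k_0$, the integral of this bound over $r$ is at most $C/\sigma$. Therefore

$$
\langle\mathcal N_\le\rangle\le\frac C\sigma\int_0^{p_*}p\,dp\le C\sigma^{3-\nu}.
$$

Between two zeros, $g'$ vanishes somewhere, and $[g']_\theta\le C(1+K)$. Zeros with slope above $p_*$ are thus separated by at least $[p_*/C(1+K)]^{1/\theta}$, and

$$
\mathcal N_>\le1+C\big[(1+K)/p_*\big]^{1/\theta}.
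$$

By the Gaussian tail of $K$, the mean of $\mathcal N_>\mathbf 1_{\{K>\sigma^{-\alpha}\}}$ is smaller than any power of $\sigma$. This proves Eq. (8).

### C. Uniform bound on the width

Let $\delta\ge0$, assume $\mathcal A$, and put $d=|r_h-r_+|$.

If $r_h\ge r_+$, then $\sigma K\ge g_0(r_h)\ge k_0d^2/2$.

If $r_h<r_+$, then $g>0$ at the midpoint $\bar r$ of the two radii. Convexity gives

$$
-\sigma K<g_0(\bar r)\le\tfrac12g_0(r_h)-\tfrac18k_0d^2\le\tfrac12\sigma K-\tfrac18k_0d^2 .
$$

In both cases $d^2\le12\sigma K/k_0$. Moreover,

$$
\Pr[\mathcal A]\ge\Pr[X(r_+)<0]-\Pr[f(r_2)\le0]=\tfrac12-o(1).
$$

Equation (9) follows.

## III. Crossover and radiative statistics

### A. Limit law

Write $r=r_c+y\sqrt{\sigma_f/b}$ and $Z=-\sigma X(r_c)/\sigma_f$, so that $Z$ is standard normal. On $I$ one has $f_c\ge(r-r_c)^2/C$. Since $\delta=O(\sigma)$, every zero of $f$ satisfies

$$
y^2\le C(1+K). \tag{S2}
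$$

Expanding $f$ and $f'$ about $r_c$ then gives, at every zero,

$$
y^2=z+Z+O\big(\sqrt\sigma\,(1+K)^{3/2}\big),\qquad \frac{f'}{2\sqrt{b\sigma_f}}=y+O\big(\sqrt\sigma\,(1+K)\big). \tag{S3}
$$

Note that $f(r_c)=-\sigma_f(z+Z)$, and that $\Pr[f(r_2)>0]\to1$.

If $z+Z>0$ and $f(r_2)>0$, there is a zero above $r_c$, so the largest zero has $y>0$. If $z+Z\le0$, Eq. (S3) allows a zero only when $|z+Z|\le C\sqrt\sigma(1+K)^{3/2}$. That event has vanishing probability.

Hence $\mathcal A$ agrees with $\{z+Z>0\}$ up to vanishing probability. On it, both entries of Eq. (10) equal $\sqrt{z+Z}+o_P(1)$. Equations (S2) and (S3) bound all their moments uniformly, so the moments converge as well.

The formula for $M_q$ is the standard integral representation of $D_{-q-1}$ applied to $\int_0^\infty x^qe^{-(x-z)^2/2}dx$.

### B. Skewness

Under the stated hypothesis, $L/\sigma_f^{k/2}$ converges with all moments to a positive multiple of $U_z^{k/2}$. The hypothesis holds for $L\propto r_h^2T^4$, because $r_h\to r_c$ and $r_h\in I$. At $z=0$, the variable $U_0^2$ is $\chi^2$ with one degree of freedom, and its skewness is $2\sqrt2$.

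The cumulant generating function of $U_z$ is $zx+x^2/2+\ln[\Phi(z+x)/\Phi(z)]$. Its third cumulant is therefore $(\ln\Phi)'''(z)$. This is positive, because the normal hazard rate has positive second derivative [17]. An increasing convex map cannot decrease the standardized third moment [18]. So $U_z^{k/2}$ has positive skewness whenever $k\ge2$.

For large $z$ the conditioning has exponentially small effect. Expanding $(z+Z)^{k/2}$ gives $\mathcal V\sim1/(4z)$, $\sigma_T/T\sim1/(2z)$, and the skewness $3(k-2)/(2z)+o(1/z)$. The last expression is negative for $k<2$, which proves the converse.

## IV. Event horizon under time-dependent noise

### A. Scaled ray equation

Outgoing radial light rays obey Eq. (3), and every other causal curve with increasing $v$ has $dr/dv\le f/2$. In the final static region, a ray escapes exactly when it lies outside the outer root. Solutions of Eq. (3) do not cross, so the ray ending on that root is the event horizon.

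Let $y_\sigma=(r_e-r_c)/\ell$. Equation (3) becomes $y_\sigma'=f/(b\ell^2)$, with $y_\sigma(t_f)\to\sqrt{\Delta(t_f)}$. Define

$$
W_\sigma(t)=\frac{\sigma}{2\ell}\int_0^{\tau t}X(v,r_c)\,dv,\qquad K_\sigma=\sup_{[\tau t_0,\tau t_f]\times I}|\partial_rX| .
$$

Then

$$
y_\sigma'=y_\sigma^2-\Delta+W_\sigma'+e,\qquad |e|\le C\ell\big(|y_\sigma|+|y_\sigma|^3\big)+C\,\frac{\sigma K_\sigma}{\ell}\,|y_\sigma| . \tag{S4}
$$

Stationarity and fact 1 give $K_\sigma=O_P(\sqrt{\ln\tau})$. Since $\sigma/\ell\propto\ell^H$, we have $\sigma K_\sigma/\ell\to0$ in probability.

Equation (4), together with $Q(v)\le v^2\langle X^2\rangle$, implies $Q(v)\le Cv^{2H}$ for all $v\ge0$. Thus

$$
\big\langle|W_\sigma(t)-W_\sigma(t')|^2\big\rangle=\frac{Q(\tau|t-t'|)}{S\tau^{2H}}
$$

is bounded by $C|t-t'|^{2H}$ and converges to $|t-t'|^{2H}$. By fact 2, $W_\sigma$ converges in law to $B_H$ in the uniform topology. By Skorokhod's representation theorem, we may take $(W_\sigma,\sigma K_\sigma/\ell)\to(B_H,0)$ almost surely.

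### B. Convergence

The backward solution $y$ of Eq. (12) is bounded above, because its backward drift $\Delta-y^2$ is bounded above. It can therefore fail to exist only by reaching $-\infty$, at a time that we call $t_*$.

If there is no such time, or if $t>t_*$, then $y$ is bounded on $[t,t_f]$. Gronwall's inequality, applied to the integral form of Eq. (S4), gives $y_\sigma\to y$ uniformly there.

Now let $t\le t_*$, and put $u=y_\sigma-W_\sigma$. While the ray is in $I$,

$$
u'\ge y_\sigma^2/C-C-o(1)\,|y_\sigma| .
$$

This is positive when $u\le-R$, for every sufficiently large $R$. For such an $R$, choose $t'>t_*$ with $y(t')-B_H(t')<-2R$. Then $u(t')<-R$ for small $\sigma$. At earlier times $u$ stays below $-R$ until the ray leaves $I$ through $r_1$. Since $R$ is arbitrary, $y_\sigma(t)\to-\infty$.

For bounded $y_\sigma$,

$$
\kappa=\tfrac12\big(f_c'-\delta w'+\sigma\partial_rX\big)=b\ell\,y_\sigma+O(\ell^2+\sigma K_\sigma).
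$$

This proves Result 3.

The limit is not deterministic for $t<t_f$. The argument above shows that $y(t)$ depends continuously on the driving path. Linear paths lie in the support of $B_H$, and as their slope varies they drive $y(t)$ from $-\infty$ to arbitrarily large values.

### C. An explicit case

Bloemendal and Virág [14, Theorem 1.7], building on Ref. [13], treat the diffusion $dp=(x-p^2)\,dx+2\beta^{-1/2}dB$. Almost surely it either explodes to $-\infty$ or grows like $\sqrt x$. Started from $p(x)=p_0$, it avoids explosion with probability $F_{\beta,p_0}(x)$, their spiked Tracy–Widom distribution function.

For $H=\tfrac12$ and $\Delta=at$, the substitution $p=-a^{-1/3}y$, $x=a^{1/3}t$ gives this diffusion with $\beta=4a$. By ordering of solutions, $y(t)\ge y_0$ exactly when the forward solution from $(t,y_0)$ survives to $t_f$ and ends at or below $\sqrt{at_f}$. Hence

$$
\lim_{t_f\to\infty}\Pr[y(t)\ge y_0]=F_{4a,\,-a^{-1/3}y_0}\big(a^{1/3}t\big).
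$$

## V. Response and noise of the ingoing channel

Adding $\mu(v)$ to the mass function adds a conserved ingoing null flux, $4\pi r^2T_{vv}=d\mu/dv$. It changes the lapse by $-Dr_c/r$, with $D=2\mu/r_c$.

In the Unruh state, the ingoing modes are in the vacuum defined by $v$. Write the radial metric as $-e^{2\varrho}dU\,dv$, with $e^{2\varrho}=-2\partial_Ur$. The mean two-dimensional flux is then [19]

$$
\langle T_{vv}^{(2)}\rangle=-\frac{N\hbar}{12\pi}\big[(\partial_v\varrho)^2-\partial_v^2\varrho\big].
$$

At fixed $U$ one has $\partial_vr=f/2$, so $2\partial_v\varrho=\tfrac12\partial_rf$. In the quadratic throat, $f=bx^2-D(v)$ with $x=r-r_c$. This gives

$$
\langle T_{vv}^{(2)}\rangle=-\frac{N\hbar}{48\pi}\big[b^2x^2-b(bx^2-D)\big]=-\frac{N\hbar}{48\pi}\,bD . \tag{S5}
$$

The flux is independent of $x$ and linear in $D$. This linear loss law is known in nearly-AdS$_2$ gravity [20].

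The connected correlator of the flux is $N\hbar^2/[8\pi^2(v-v'-i0)^4]$. Its symmetrized Fourier transform is $N\hbar^2|\omega|^3/48\pi$, in the convention $\langle\xi^2\rangle=\int S_\xi\,d\omega/2\pi$. The use of this kernel as a stochastic mass source goes back to Ref. [6].

Setting $d\mu/dv=J+\langle T^{(2)}_{vv}\rangle+\xi$ and smoothing at $\tau_0$ gives Eq. (5), which we take as the definition of model C. Its stationary fluctuation has the spectrum

$$
S_\eta(\omega)=4\pi\sigma^2\,\frac{|\omega|^3e^{-|\omega|\tau_0}}{\omega^2+\gamma^2}. \tag{S6}
$$

Integrating $S_\eta/4\omega^2$ over $|\omega|>1/\tau$ with measure $d\omega/2\pi$ gives the integral in Eq. (13). Its asymptotic form follows from $\gamma\tau=\sqrt{N/3}\;\sigma/\ell\to0$.

## VI. Event horizon under Unruh noise

The proof subtracts the roughest part of the solution and then removes a singular product by an exponential change of variable. Both devices are borrowed from the theory of singular stochastic equations [21].

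### A. Renormalized equation

In the area coordinate $\rho=(r^2-r_c^2)/2r_c$, the noise is exactly additive:

$$
\frac{d\rho}{dv}=\frac12\big[\mathcal G(\rho)-D(v)\big],\qquad \mathcal G=\frac{rf_c}{r_c}=b\rho^2+O(\rho^3). \tag{S7}
$$

Let $\phi(t)$ be a fixed smooth function that equals $1$ for $t\le t_f-1$ and $0$ near $t_f$. The switch-off is defined by

$$
D=b\ell^2\Delta+bs^2\phi^2-2\frac{d(\phi j)}{dv}+\phi\,\eta_< . \tag{S8}
$$

Where $\phi=1$, this is $D=\delta+\eta$ with $\delta$ given by Eq. (14). Neither $r_0$ nor $j$ depends on $\phi$, so this choice affects only the remainder in Eq. (15).

Introduce

$$
\lambda=\frac\sigma\ell,\qquad W(t)=\frac{j(\tau t)}{\ell},\qquad \zeta(t)=-\frac{\eta_<(\tau t)}{b\ell^2},\qquad F(y)=\frac{\mathcal G(\ell y)}{b\ell^2}.
$$

Then $\langle W^2\rangle=s^2/\ell^2$. Also $|F'(y)-2y|\le C\ell y^2$ while the radius is in $I$.

For the horizon $\rho_e$, put $u=\rho_e/\ell-\phi W$. Equations (S7) and (S8) give

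$$
u'=F(u)-\Delta+2uA'+\Pi'+\phi\zeta+e, \tag{S9}
$$

where

$$
A(t)=\int_{t_f}^t\phi W\,dt',\qquad \Pi(t)=\int_{t_f}^t\phi^2\big(W^2-\langle W^2\rangle\big)\,dt' .
$$

The remainder is $e=\int_0^{\phi W}[F'(u+x)-2(u+x)]\,dx$, so

$$
|e|\le C\ell\,|W|\,(|u|+|W|)^2 .
$$

The shift $bs^2$ in Eq. (14) is exactly what centers $W^2$ in $\Pi$.

The noise-free horizon $u_0=\rho_0/\ell$ obeys $u_0'=F(u_0)-\Delta$ and $u_0(t_f)=u(t_f)$. By the hypothesis of Result 4, it is bounded uniformly in small $\ell$.

### B. Size of the forcing

From Eq. (S6), with $h=|t-t'|$,

$$
\langle W(t)W(t')\rangle=\lambda^2\int_1^\infty\Psi(\omega)\cos(\omega h)\,d\omega,\qquad \Psi=\frac{\omega\,e^{-\omega\tau_0/\tau}}{\omega^2+\gamma^2\tau^2}.
$$

For $\gamma\tau\le1$, the weight $\Psi$ is decreasing on $\omega\ge1$ and is at most $1/\omega$. Split the integral at $\Omega=\max(1,1/h)$. The first part is at most $\ln\Omega$. By the second mean value theorem, the second is at most $2\Psi(\Omega)/h\le2$ in modulus. Thus

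$$
|\langle W(t)W(t')\rangle|\le\lambda^2\,(2+|\ln h|),
$$

uniformly in $\tau/\tau_0$.

By Wick's theorem, the covariance of $W^2$ is $2\langle W(t)W(t')\rangle^2$. Integrating both covariances twice gives

$$
\langle|A(t)-A(t')|^2\rangle\le C\lambda^2h^{9/5},\qquad \langle|\Pi(t)-\Pi(t')|^2\rangle\le C\lambda^4h^{9/5}.
$$

Fact 2 now yields

$$
[A]_{3/4}=O_P(\lambda),\qquad [\Pi]_{3/4}=O_P(\lambda^2). \tag{S10}
$$

Equation (S6) also gives $\langle\zeta^2\rangle\le\lambda^2/2$ and $\langle W^2\rangle\le C\lambda^2\ln\tau$. Since $\ell\ln^{3/2}\tau\to0$,

$$
\int_{t_0}^{t_f}|\zeta|\,dt=O_P(\lambda),\qquad \ell\int_{t_0}^{t_f}\big(|W|+|W|^3\big)\,dt=o_P(\lambda). \tag{S11}
$$

Finally, $\langle\eta_>^2\rangle\le4\sigma^2/\tau_0^2$. On a $v$ interval of length $\tau_0$, the supremum of $|j|$ therefore has Gaussian tails of scale $O(s)$. There are $O(\tau/\tau_0)$ such intervals, so fact 1 gives

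$$
\sup|j|=O_P(\sigma\ln\tau)\to0 . \tag{S12}
$$

With probability tending to one, the ray thus stays in $I$ for as long as $u$ is bounded.

### C. Stability of the horizon

Set $\tilde u=e^{-2A}u$. This removes the term $2uA'$ from Eq. (S9):

$$
\tilde u(t)-u_0(t)=\int_{t_f}^t\Big\{e^{-2A}\big[F(e^{2A}\tilde u)-\Delta\big]-\big[F(u_0)-\Delta\big]\Big\}dt'+\int_{t_f}^te^{-2A}\,d\Pi+\int_{t_f}^te^{-2A}(\phi\zeta+e)\,dt' .
$$

Work on the event $[A]_{3/4}\le1$, whose probability tends to one. Proceed backward from $t_f$ for as long as $|\tilde u-u_0|\le1$. The three terms are bounded as follows.

- The first integrand is at most $C(|\tilde u-u_0|+\sup|A|)$.
- By fact 4, the second integral is at most $C[\Pi]_{3/4}$.
- By Eq. (S11), the third integral is $O_P(\lambda)$.

Equation (S10) and Gronwall's inequality give $\sup|\tilde u-u_0|=O_P(\lambda)$. Since $\lambda\to0$, the restriction $|\tilde u-u_0|\le1$ holds on all of $[t_0,t_f]$ with probability tending to one. Hence $\sup|u-u_0|=O_P(\lambda)$. Where $\phi=1$, this reads

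$$
\rho_e=\rho_0+j+O_P(\sigma). \tag{S13}
$$

### D. Radius and surface gravity

We have $dr/d\rho=1+O(\rho)$. By Eq. (S12), replacing $\rho_e-\rho_0$ with $r_e-r_0$ costs $O_P(\sigma\ell\ln^2\tau)=o_P(\sigma)$. This proves Eq. (15). The variable $j/s$ is exactly standard normal and $s/\sigma\to\infty$, so the normal limit follows.

Differentiating $rf=r_c(\mathcal G-D)$ with respect to $r$ and using Eq. (3) gives the identity

$$
\kappa=\tfrac12\mathcal G'(\rho_e)-\frac{d\ln r_e}{dv}.
$$

Subtract the same identity for $r_0$ and average over a fixed $t$ interval.

The first terms differ by $b(\rho_e-\rho_0)+o_P(\sigma)$. The average of $j$ is $\ell$ times a difference quotient of $A$, which is $O_P(\sigma)$ by Eq. (S10). The total derivatives contribute $O_P(\sigma\ln\tau/\tau)=o_P(\sigma)$. The two averages therefore differ by $O_P(\sigma)$, which completes the proof of Result 4.

For $\Delta=1$, the noise-free surface gravity is $b\ell[1+O(\ell)]$. Together with Eq. (14), this gives Eq. (16).
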